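\documentclass[smallextended,envcountsect]{svjour3}
\smartqed
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\x}{\mathbf{x}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfP}{\mathsf{P}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\numberwithin{equation}{section}

\begin{document}

\title{Unconditionally $L^2$-stable and convergent explicit--implicit--null methods of arbitrary order for nonlinear degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{EIN methods of arbitrary order}
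\institute{}
\maketitle

\begin{abstract}
Wu and Shu recently obtained unconditionally $L^2$-stable explicit--implicit--null (EIN) methods for nonlinear degenerate diffusion by filtering the stages of an explicit Runge--Kutta formula with positive weights. We show that this construction cannot exceed order four, however large the splitting coefficient, and we construct filtered methods of every order $p$. The diffusion coefficient is frozen at the Gauss nodes, and a fixed number of explicit sweeps is applied to the linear collocation system. For every time step, every nonnegative coefficient, and every predictor, the $L^2$ norm does not increase once the splitting coefficient is at least the frozen one. This condition is independent of $p$ and is met without stage restarts. For continuous elements of degree $r$, under structural assumptions that allow degeneracy and gradient dependence, we prove the error bound $\mathcal O(\tau^p+h^r)$ for smooth solutions, with no relation between the time step $\tau$ and the mesh size $h$. A filter with auxiliary derivative variables keeps this order under Dirichlet conditions. For state-dependent coefficients, the same schemes converge to the weak solution from arbitrary $L^2$ data.
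\keywords{explicit--implicit--null time stepping \and order barrier \and Gauss collocation \and degenerate parabolic equations \and unconditional convergence}
\subclass{65M12 \and 65M15 \and 65L06 \and 35K65}
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{High-order explicit--implicit--null time stepping}

The explicit--implicit--null (EIN) technique removes the restriction $\tau=\mathcal O(h^2)$ of explicit diffusion solvers by introducing a linear splitting operator and solving linear systems with that operator alone. It goes back to Douglas and Dupont \cite{DD}, owes its name to Duchemin and Eggers \cite{DE}, and was combined with implicit--explicit Runge--Kutta (RK) formulas and local discontinuous Galerkin (LDG) methods in \cite{WZWS}.

Nonlinear stability results for degenerate problems are recent. For coefficients depending only on the state, Wu and Shu \cite{WS0} proved decay of the Kirchhoff energy through order three. In \cite{WS} they treated general coefficients by applying a resolvent filter on both sides of the diffusion operator, a placement also found in the kernel method of \cite{WCJZ}. If the underlying explicit RK formula is strong stability preserving (SSP) or has positive weights, their scheme does not increase the $L^2$ norm for any time step. To our knowledge this is the strongest $L^2$ stability theorem for EIN methods. It has three limitations.
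\begin{enumerate}
\item Explicit RK formulas that have positive weights, or are SSP, have order at most four \cite{DJ,Kr}. The theorems of \cite{WS} therefore cover no method of order five or more.
\item The diffusion coefficient $a$ and the splitting coefficient $s$ must satisfy $\rho a\le s$ at filtered states that themselves depend on $s$. For unbounded $a$, stages may have to be restarted. The required factor $\rho$ grows with the order of the filter.
\item The temporal order is formal and refers to a fixed mesh. No error estimate or convergence theorem is given in the regime $\tau\gg h^2$ for which the methods are designed.
\end{enumerate}

\subsection{The model problem and its energy law}

As in \cite{WS}, we consider
\begin{equation}\label{eq:model}
u_t-\Div\bigl(a(t,\x,u,\nabla u)\nabla u\bigr)=0\quad\text{in }(0,T]\times\Omega,\qquad u(0)=u_0,
\end{equation}
on a bounded Lipschitz domain $\Omega\subset\R^d$ with $u=0$ on $\partial\Omega$, or on a torus. The coefficient $a(t,\x,y,\q)$ is nonnegative and locally bounded, and it may vanish. Smooth solutions obey
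\begin{equation}\label{eq:law}
\frac12\frac{\d}{\d t}\norm{u}^2+\int_\Omega a(t,\x,u,\nabla u)\abs{\nabla u}^2\,\d\x=0,
\end{equation}
where $\norm{\cdot}$ is the $L^2$ norm. We want schemes of any prescribed order that satisfy a one-step version of \eqref{eq:law}, use a fixed number of linear solves per step, and converge without a coupling between $\tau$ and $h$.

\subsection{Approach and contributions}

We first show that the order restriction belongs to the scheme of \cite{WS} and not only to its analysis. For every explicit RK formula of order at least five and every $\rho$, some smooth coefficient with $0\le\rho a\le s$ makes the norm grow (Theorem~\ref{thm:barrier}).

The counterexample uses a different diffusion operator at each stage. We therefore evaluate the coefficient only once per Gauss node and reuse each frozen operator in several explicit sweeps. The error left by the sweeps is then controlled by the dissipation itself. This gives a discrete form of \eqref{eq:law} for every time step under the condition
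\begin{equation}\label{eq:cond-intro}
0\le a(t^n+c_i\tau,\x,\widehat w_i,G_h\widehat w_i)\le s(\x),
\end{equation}
where the $\widehat w_i$ are arbitrary predicted states (Theorem~\ref{thm:stability}). They are known before $s$ is selected, so \eqref{eq:cond-intro} is a rule for choosing $s$ and imposes nothing on $a$. The factor in \eqref{eq:cond-intro} is one for all orders, whereas the factor $C_p^{\mathrm{EIN}}$ of \cite{WS} is at least $p/4$. Any explicit RK formula of order $p-1$, with weights of either sign, can serve as predictor and yields a one-step method of order $p$ (Theorem~\ref{thm:order}). These results cover all spatial discretizations of \cite{WS}.

For continuous Galerkin (CG) elements of degree $r$, we then take the predictor from the preceding step and prove
\begin{equation}\label{eq:error-intro}
\max_n\norm{u_h^n-u(t^n)}\le C(\tau^p+h^r)
\end{equation}
for smooth solutions, for all $p,r,d\ge1$ and all $\tau$ and $h$ (Theorem~\ref{thm:error}). No positive lower bound on $a$ is assumed. Filters that are functions of the splitting operator lose accuracy at a Dirichlet boundary, so we construct one that does not. Since solutions of degenerate equations are often not smooth, we also prove convergence to the weak solution when $a=a(u)$ (Theorem~\ref{thm:weak}).

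\subsection{Organization of the paper}

Section~\ref{sec:space} introduces the discrete operators and a resolvent filter. Section~\ref{sec:stability} contains the order barrier, the new methods, and their stability. Convergence is proved in Section~\ref{sec:convergence}. Section~\ref{sec:relation} relates the methods to linearly implicit collocation and incomplete iteration.

\section{Discrete diffusion operators and filters}\label{sec:space}

\subsection{Physical and splitting operators}

We use the discrete gradient framework of \cite[Section~2]{WS}. Let $V_h$ be a finite-dimensional space with a fixed inner product $(\cdot,\cdot)$, and let $G_h$ be a discrete gradient. For a coefficient $\alpha\ge0$ and penalty weights $\eta\ge0$, put
\[
(\mathscr L_h[\alpha;\eta]z,w)\coloneqq\int_\Omega\alpha\,G_hz\cdot G_hw\,\d\x+c_h[\eta](z,w),
\]
where $c_h[\eta]$ is a sum of squared jumps or liftings weighted by $\eta$. This operator is self-adjoint and positive semidefinite, and it is nondecreasing in $\alpha$ and $\eta$. The physical operator $\mathcal A_h(t,v)$ has $\alpha=a(t,\cdot,v,G_hv)$ and weights evaluated at $(t,v)$. The splitting operator is $S_h=\mathscr L_h[s;\eta_S]$. The semidiscrete problem reads
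\begin{equation}\label{eq:semi}
\partial_tu_h=-\mathcal A_h(t,u_h)u_h.
\end{equation}
Finitely many operators $\mathcal A_h(t_i,v_i)$ are always dominated by some $S_h$: take for $s$ and $\eta_S$ the pointwise maxima of their coefficients and weights, or any larger constants. Only symmetry, semidefiniteness, and this comparison are used in the stability proof. It therefore applies equally to the CG, Bassi--Rebay, Brezzi, LDG, summation-by-parts, and quadrature realizations of \cite{WS}.

\subsection{A resolvent filter with an order-independent bound}

\begin{definition}\label{def:admissible}
A self-adjoint operator $R$ on $V_h$ is an \emph{admissible filter} for $S_h$ and $\tau$ if $0\preceq R\preceq I$ and $\tau RS_hR\preceq I$.
\end{definition}

With $J\coloneqq(I+\frac\tau2S_h)^{-1}$ and $N\coloneqq3p-1$, define
\begin{equation}\label{eq:binomial}
R\coloneqq\sum_{j=0}^{p-1}\binom Nj(I-J)^jJ^{N-j}.
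\end{equation}
Such binomial sums are the maximally flat filters of signal processing \cite{He}. The choice $N=p$ would give the filter $I-(I-J)^p$ of \cite{WS}.

\begin{lemma}[Spectral bounds]\label{lem:binomial}
The filter \eqref{eq:binomial} is admissible, and
\[
0\preceq I-R\preceq\binom Np\Bigl(\frac\tau2S_h\Bigr)^p.
\]
\end{lemma}

\begin{proof}
We have $R=\varrho(\frac\tau2S_h)$ with $\varrho(x)=(1+x)^{-N}\sum_{j<p}\binom Njx^j\in[0,1]$. For $j<p$,
\[
\binom Nj=\frac{j+1}{N-j}\binom N{j+1}\le\frac12\binom N{j+1}.
\]
Hence $2x\varrho(x)^2\le2x\varrho(x)\le1$. For $j\ge p$ we have $\binom Nj\le\binom Np\binom{N-p}{j-p}$, which gives $1-\varrho(x)\le\binom Npx^p$. \qed
\end{proof}

\begin{remark}
The constant of \cite{WS} is $C_p^{\mathrm{EIN}}=\max_{x\ge0}x\bigl(1-(\frac x{1+x})^p\bigr)^2$. Taking $x=p$ shows that $C_p^{\mathrm{EIN}}\ge p/4$. The uniform bound above costs $3p-1$ solves per filter instead of $p$. Theorems~\ref{thm:stability} and~\ref{thm:order} also hold with the filter of \cite{WS} if $2C_p^{\mathrm{EIN}}\mathcal A_i\preceq S_h$, because their proofs need only $\tau R\mathcal A_iR\preceq I$ and $R=I+\mathcal O(\tau^p)$.
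\end{remark}

\section{Frozen sweeps and stability at every order}\label{sec:stability}

\subsection{Why filtered Runge--Kutta methods stop at order four}

For an explicit tableau $(a_{ij},b_i)$ with $c_i=\sum_ja_{ij}$ and a fixed filter $R$, the scheme of \cite{WS} is
\begin{equation}\label{eq:WS}
\begin{gathered}
u^{(i)}=u_h^n+\tau\sum_{j<i}a_{ij}f^{(j)},\qquad u_h^{n+1}=u_h^n+\tau\sum_ib_if^{(i)},\\
f^{(i)}=-R\,\mathcal A_h(t^n+c_i\tau,Ru^{(i)})\,Ru^{(i)}.
\end{gathered}
\end{equation}
Call the tableau \emph{reduced} if its rows are pairwise distinct and every stage $j$ with $b_j=0$ has $a_{ij}\ne0$ for some $i$. Merging stages with equal rows and deleting unused stages reduces any tableau without changing \eqref{eq:WS}. The next theorem is an analogue of the circle contractivity barrier of Dahlquist and Jeltsch \cite{DJ}, with the counterexample realized by a diffusion equation.

\begin{theorem}[Order barrier]\label{thm:barrier}
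Let $V_h\subset H_0^1(0,3)$ be the CG space of degree one on three unit elements. Let $\tau,\alpha>0$, and let $R$ be any invertible self-adjoint operator on $V_h$. If a reduced explicit tableau has a weight $b_j\le0$, then there are a smooth coefficient $a(x,u_x)$ with $0\le a\le\alpha$ and a state $u_h^n$ for which \eqref{eq:WS} gives $\norm{u_h^{n+1}}>\norm{u_h^n}$. Every reduced explicit tableau of order at least five has such a weight.
\end{theorem}

The filters of \cite{WS} with constant $s$ are invertible, so the theorem applies to them with $\alpha=s/\rho$ for any $\rho$.

\begin{proof}
For $e=1,2,3$, let $\varphi_e\in V_h$ be such that $(\varphi_e,v)$ is the slope of $Rv$ on element $e$. Any two of these vectors are linearly independent, and their sum is zero. Hence $(\varphi_1,\varphi_{e'})\ne0$ for some $e'\in\{2,3\}$. If the coefficient at stage $j$ has mean $\beta_{je}$ on element $e$, then
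\[
f^{(j)}=-\sum_e\beta_{je}\,(\varphi_e,u^{(j)})\,\varphi_e.
\]
We first treat the $\beta_{je}\in[0,\alpha/2]$ as free parameters and make $I_0\coloneqq(u_h^{n+1}-u_h^n,u_h^n)$ positive. This implies growth of the norm.

If some $b_j<0$, let only $\beta_{j1}$ be nonzero and take $u_h^n=\varphi_1$. Then $I_0=-\tau b_j\beta_{j1}\norm{\varphi_1}^4>0$. Otherwise, let $j$ be the last stage with $b_j=0$. There is an $i>j$ with $a_{ij}\ne0$, and $b_i>0$. Let only $\beta_{je'}$ and $\beta_{i1}$ be nonzero, and require $(\varphi_1,u_h^n)=1$. Then
\[
I_0=-\tau b_i\beta_{i1}\bigl[1-\tau a_{ij}\beta_{je'}(\varphi_1,\varphi_{e'})(\varphi_{e'},u_h^n)\bigr],
\]
which is positive for a suitable value of $(\varphi_{e'},u_h^n)$.

It remains to produce the $\beta_{je}$ from a single coefficient. For $i\ne i'$, the number $(\varphi_e,u^{(i)}-u^{(i')})$ is a polynomial in $(u_h^n,\beta)$. It is not identically zero, as one sees by choosing $j$ with $a_{ij}\ne a_{i'j}$, $u_h^n=\varphi_e$, and only $\beta_{je}\ne0$. After a small perturbation that keeps $I_0>0$, the slopes of the $Ru^{(i)}$ are therefore pairwise distinct on each element. Choose smooth functions $\alpha_e:\R\to[0,\alpha/2]$ taking the value $\beta_{ie}$ at the $i$th slope. Choose smooth $\chi_e$ supported in element $e$, with mean one and $0\le\chi_e\le2$. The coefficient $a(x,q)=\sum_e\chi_e(x)\alpha_e(q)$ reproduces all the stages.

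The last assertion is classical \cite{DJ,Kr}. The conditions of order five give
\[
\sum_ib_i\Bigl(\sum_ja_{ij}c_j-\frac{c_i^2}2\Bigr)^2=\frac1{20}-\frac1{10}+\frac1{20}=0.
\]
If all weights were positive, the term $i=2$ would force $c_2=0$, and the first two rows would coincide. \qed
\end{proof}

\subsection{Gauss--EIN methods}

From now on, $c_i$ and $b_i>0$, $1\le i\le m$, are the nodes and weights of Gauss quadrature on $[0,1]$. Let $l_j$ be the Lagrange polynomials of the nodes, and put $\sfA_{ij}\coloneqq\int_0^{c_i}l_j$. We equip the stage space $V_h^m$ with the product $\ip YZ\coloneqq\sum_ib_i(Y_i,Z_i)$ and denote its norm by $\norm{\cdot}$ as well. Matrices act on the stage index, and spatial operators act componentwise. The isometry $Ev\coloneqq(v,\dots,v)$ has the adjoint $E^*Y=\sum_ib_iY_i$. Throughout,
\[
\kappa\coloneqq2/\pi.
\]

\begin{lemma}[Gauss matrix]\label{lem:gauss}
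For every $m$ we have $\norm{\sfA}\le\kappa$. For $v\in V_h$ and $Q\in V_h^m$,
\begin{equation}\label{eq:gauss}
\norm{v+E^*Q}^2=\norm v^2+2\ip Q{Ev+\sfA Q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ and $z$ be the polynomials of degree less than $m$ that interpolate $Y$ and $Z$ at the nodes, and put $y_1(t)=\int_0^ty$. The quadrature is exact in degree $2m-1$, so $\norm Y^2=\int_0^1\norm y^2$ and $\ip{\sfA Y}Z=\int_0^1(y_1,z)$. Wirtinger's inequality $\int_0^1\norm{y_1}^2\le\kappa^2\int_0^1\norm y^2$ gives the bound. Moreover, $2\ip{\sfA Y}Y=\norm{y_1(1)}^2=\norm{E^*Y}^2$, which gives \eqref{eq:gauss}. \qed
\end{proof}

Algorithm~\ref{alg:step} defines one step. It takes predicted states $\widehat w_i$, at which the coefficient is frozen, and a guess $\widehat Y$ for the stages. With $\widehat Y=Eu_h^n$ the test in line~4 is unnecessary. A better guess is needed only in Section~\ref{sec:convergence}.

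\begin{algorithm}[htbp]
\caption{One step of Gauss--EIN with $m$ nodes and $k\ge2$ sweeps}\label{alg:step}
\begin{algorithmic}[1]
\Require $u_h^n\in V_h$, $\tau>0$, and arbitrary $\widehat w,\widehat Y\in V_h^m$.
\State Freeze $\mathcal A_i=\mathcal A_h(t^n+c_i\tau,\widehat w_i)$ for $1\le i\le m$.
\State Choose $S_h$ with $\mathcal A_i\preceq S_h$ for all $i$, and an admissible filter $R$.
\State Put $K=\diag(\tau R\mathcal A_iR)$, $\abs Y_K=\ip{KY}Y^{1/2}$, and $\res(Y)=Eu_h^n-\sfA KY-Y$.
\State Set $Y^{(0)}=\widehat Y$ if $\lvert\res(\widehat Y)\rvert_K\le\abs{\res(Eu_h^n)}_K$, and $Y^{(0)}=Eu_h^n$ otherwise.
\State Compute $Y^{(j+1)}=Eu_h^n-\sfA KY^{(j)}$ for $0\le j<k$.
\State Set $Q^n=-KY^{(k)}$ and $u_h^{n+1}=u_h^n+E^*Q^n$.
\end{algorithmic}
\end{algorithm}

For the analysis, define the next iterate, the filtered stages, and the dissipation by
\[
Y^{(k+1)}\coloneqq Eu_h^n+\sfA Q^n,\qquad w\coloneqq RY^{(k)},\qquad\mathcal D^n\coloneqq\sum_ib_i(\mathcal A_iw_i,w_i).
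\]

\begin{theorem}[Stability of Gauss--EIN]\label{thm:stability}
For all $m\ge1$, $k\ge2$, $\tau>0$, and all inputs, Algorithm~\ref{alg:step} satisfies
\begin{equation}\label{eq:energy}
\frac12\norm{u_h^{n+1}}^2+(1+\vartheta^n)\,\tau\mathcal D^n=\frac12\norm{u_h^n}^2
\end{equation}
with a number $\vartheta^n$ such that
\[
\abs{\vartheta^n}\le\theta_k\coloneqq\frac{(1+\kappa)\kappa^{k+1}}{1-\kappa^{k+1}}\le\theta_2<0.57.
\]
In particular, $\norm{u_h^{n+1}}\le\norm{u_h^n}$ and $\sum_n\tau\mathcal D^n\le\frac65\norm{u_h^0}^2$.
\end{theorem}

\begin{proof}
Line~2 gives $0\preceq K\preceq I$. Since $K$ is block diagonal, it is self-adjoint for $\ip\cdot\cdot$. Put
\[
H\coloneqq K^{1/2}\sfA K^{1/2},\qquad z_E\coloneqq K^{1/2}Eu_h^n,\qquad z_j\coloneqq K^{1/2}Y^{(j)}.
\]
Then $\norm H\le\kappa$, $\norm{z_k}^2=\tau\mathcal D^n$, and $z_{j+1}=z_E-Hz_j$ for $0\le j\le k$. By line~4,
\[
\norm{z_1-z_0}=\lvert\res(Y^{(0)})\rvert_K\le\abs{\res(Eu_h^n)}_K=\norm{Hz_E}\le\kappa\norm{z_E}.
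\]
Thus $z'\coloneqq z_{k+1}-z_k=(-H)^k(z_1-z_0)$ satisfies $\norm{z'}\le\kappa^{k+1}\norm{z_E}$. Inserting $z_E=(I+H)z_k+z'$ gives $\norm{z'}\le\theta_k\norm{z_k}$. Finally, \eqref{eq:gauss} yields
\[
\frac12\norm{u_h^{n+1}}^2-\frac12\norm{u_h^n}^2=-\ip{KY^{(k)}}{Y^{(k+1)}}=-\norm{z_k}^2-\ip{z_k}{z'},
\]
which is \eqref{eq:energy}. \qed
\end{proof}

\begin{theorem}[Order on a fixed discretization]\label{thm:order}
Let $\mathcal A_h$ be smooth in $(t,v)$, and let $v$ solve \eqref{eq:semi} with $v(t^n)=u_h^n$. Use the filter \eqref{eq:binomial}, $2m\ge p$, and $k\ge\max\{2,p-1\}$. Suppose that $S_h=\mathcal O(1)$ and $\widehat w_i=v(t^n+c_i\tau)+\mathcal O(\tau^p)$ as $\tau\to0$, uniformly for bounded $u_h^n$. Then Algorithm~\ref{alg:step} has local error $\mathcal O(\tau^{p+1})$ and global error $\mathcal O(\tau^p)$.
\end{theorem}

\begin{proof}
Let $Y^*=(I+\sfA K)^{-1}Eu_h^n$. By Lemma~\ref{lem:binomial}, the $i$th block of $K$ equals $\tau\mathcal A_h(t,v(t))+\mathcal O(\tau^{p+1})$ at $t=t^n+c_i\tau$. Hence $u_h^n-E^*KY^*$ differs by $\mathcal O(\tau^{p+1})$ from one Gauss step for the linear equation $y'=-\mathcal A_h(t,v(t))y$. The solution of this equation is $v$, and the Gauss method has order $2m$ \cite[Section~IV.5]{HW}.

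In the notation of the preceding proof, $K^{1/2}(Y^*-Y^{(k)})=(I+H)^{-1}z'$ and $\norm{z'}\le\norm H^{k+1}\norm{z_E}$. Since $K=\mathcal O(\tau)$, we obtain $K(Y^*-Y^{(k)})=\mathcal O(\tau^{k+2})$. This proves the local estimate. The ball of radius $\norm{u_h^0}$ is invariant under both the scheme and the flow of \eqref{eq:semi}, and the flow is Lipschitz there. Transporting the local errors along the flow gives the global estimate. \qed
\end{proof}

\begin{example}[One-step methods from any explicit formula]
Let $\widehat w_i$ be the result of one step of length $c_i\tau$ with any explicit RK formula of order at least $p-1$. The predictor may be filtered as in \eqref{eq:WS}, with a provisional splitting operator that is not subject to any stability condition. With $\widehat Y=Eu_h^n$, this defines an unconditionally $L^2$-stable one-step method of order $p$. For instance, the fifth-order Dormand--Prince formula, which has a negative weight, gives order six with $m=3$ and $k=5$.
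\end{example}

\begin{remark}[Cost]
Once the predictor is available, a step needs $m$ evaluations of the nonlinear coefficient and at most $(k+3)m$ products with the operators $R\mathcal A_iR$. The only linear systems are those inside $R$. They are symmetric positive definite and do not couple the stages.
\end{remark}

\section{Convergence without a time step restriction}\label{sec:convergence}

In this section $\Omega$ is a Lipschitz polytope and $V=H_0^1(\Omega)$, or $\Omega$ is a torus and $V=H^1(\Omega)$. The space $V_h\subset V$ consists of continuous piecewise polynomials of degree $r\ge1$ on quasi-uniform simplicial meshes, with $G_h=\nabla$ and $c_h=0$. We take $\tau=T/n_T$ with $n_T\in\mathbb N$, and we assume that $a$ is continuous and $0\le a\le s$ for a constant $s>0$. With $S_h=\mathscr L_h[s;0]$, an admissible filter satisfies
\begin{equation}\label{eq:inverse}
\norm{Rv}\le\norm v,\qquad\sqrt{\tau s}\,\norm{\nabla Rv}\le\norm v.
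\end{equation}
Constants $C$ are independent of $h$ and $\tau$, and $\varepsilon\coloneqq\tau^p+h^r$. The $L^2$ projection $\Pi$ onto $V_h$ satisfies the standard estimate $\norm{\psi-\Pi\psi}_{H^1}\le Ch^r\norm\psi_{H^{r+1}}$ for $\psi\in V\cap H^{r+1}$, and so does the Ritz projection \cite{BS}.

\subsection{Filters that are accurate up to the boundary}

We call an admissible filter \emph{accurate} if
\begin{equation}\label{eq:accurate}
\norm{\psi-R\Pi\psi}_{H^1}\le C\varepsilon\norm\psi_{H^{2p+r+1}}\qquad\forall\psi\in V\cap H^{2p+r+1}(\Omega).
\end{equation}

\begin{lemma}[Periodic case]\label{lem:periodic}
On a torus, the filter \eqref{eq:binomial} is accurate.
\end{lemma}

\begin{proof}
Let $\mathcal J=(I-\frac{\tau s}2\Delta)^{-1}$, and let $\mathcal P$ be the mean-preserving Ritz projection. Since $S_h\mathcal P=-s\Pi\Delta$,
\[
J\Pi\psi-\Pi\mathcal J\psi=(J-I)(\Pi-\mathcal P)\mathcal J\psi.
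\]
The operators $J$ and $I-J$ are contractions in the $H^1$ norm, and $\mathcal J$ is a contraction in every Sobolev norm. By induction, $\norm{J^j\Pi\psi-\mathcal J^j\psi}_{H^1}\le C_jh^r\norm\psi_{H^{r+1}}$. We may therefore replace $R\Pi\psi$ by $\varrho(-\frac{\tau s}2\Delta)\psi$. The bound $0\le1-\varrho(x)\le Cx^p$ and Parseval's identity finish the proof. \qed
\end{proof}

Under Dirichlet conditions, no admissible function of the splitting operator is accurate uniformly in $h$. In the limit $h\to0$ on $(0,\pi)$, such a filter multiplies the sine modes $j\ge2/\sqrt{\tau s}$ by at most $\frac12$. The function $\psi=x(\pi-x)$ has sine coefficients $8/(\pi j^3)$ for odd $j$, so $\norm{\psi-R\psi}_{H^1}\ge c\tau^{3/4}$ for small $\tau$.

We instead penalize high derivatives without imposing boundary conditions on them. Let $\nu\coloneqq2p+1$, and let $W_h\subset H^1(\Omega)$ be the finite element space without boundary conditions. For $\ell>0$ and $v\in V_h$, set
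\begin{equation}\label{eq:tgv}
\mathcal S_\ell(v)\coloneqq\ell^{2\nu}\norm{\nabla v}^2+\min\sum_{j=1}^\nu\ell^{2j}\norm{\nabla\sigma_{j-1}-\sigma_j}^2.
\end{equation}
Here $\sigma_0=v$, $\sigma_\nu=0$, and the minimum is over tensor fields $\sigma_j\in W_h^{d^j}$, $1\le j<\nu$. This quadratic form is modeled on total generalized variation \cite{BKP}. Define
\begin{equation}\label{eq:sobolev}
Rv\coloneqq\operatorname*{arg\,min}_{z\in V_h}\bigl\{\norm{z-v}^2+\mathcal S_\ell(z)\bigr\}.
\end{equation}
One application of $R$ is one symmetric positive definite solve for $(z,\sigma_1,\dots,\sigma_{\nu-1})$, with a matrix that is the same at all time steps.

\begin{lemma}[Dirichlet case]\label{lem:dirichlet}
There is a constant $C_*$, depending only on $\Omega$ and $p$, such that
\begin{equation}\label{eq:interp}
\ell^2\norm{\nabla v}^2\le C_*^2\bigl(\norm v^2+\mathcal S_\ell(v)\bigr)\qquad\forall v\in V_h,\ \ell>0.
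\end{equation}
For $\ell=C_*\sqrt{\tau s}$, the filter \eqref{eq:sobolev} is admissible and accurate.
\end{lemma}

\begin{proof}
For $\ell\ge1$, the first term in \eqref{eq:tgv} gives \eqref{eq:interp}. Let $\ell<1$ and $v\ne0$, take the minimizing $\sigma_j$, and put
\[
x_j\coloneqq\ell^j\norm{\sigma_j},\qquad M\coloneqq x_0+\sum_{j=1}^\nu\ell^j\norm{\nabla\sigma_{j-1}-\sigma_j},\qquad X\coloneqq M+\max_jx_j.
\]
Then $\ell^{j+1}\norm{\sigma_j}_{H^1}\le2X$ for $0\le j<\nu$. For $1\le j<\nu$, integration by parts gives
\[
\norm{\sigma_j}^2=(\sigma_j,\sigma_j-\nabla\sigma_{j-1})-(\Div\sigma_j,\sigma_{j-1})+\int_{\partial\Omega}(\sigma_j\mathbf n)\cdot\sigma_{j-1}.
\]
Multiply by $\ell^{2j}$ and use the trace inequality $\norm\sigma_{L^2(\partial\Omega)}^2\le C\norm\sigma\norm\sigma_{H^1}$ \cite[Theorem~1.6.6]{BS}. The result is
\[
x_j^2\le C\bigl(XM+Xx_{j-1}+X^{3/2}x_{j-1}^{1/2}\bigr).
\]
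The numbers $y_j\coloneqq(M+x_j)/X\in(0,1]$ thus satisfy $y_j\le Cy_{j-1}^{1/4}$. Since $y_0\le2M/X$ and one of the $y_j$ with $j<\nu$ equals one, we get $X\le CM$. Now \eqref{eq:interp} follows from $\ell\norm{\nabla v}\le X$.

Write $\mathcal S_\ell(\cdot,\cdot)$ for the bilinear form of $\mathcal S_\ell$. The filter is characterized by $(Rv,z)+\mathcal S_\ell(Rv,z)=(v,z)$ for all $z\in V_h$. Hence it is self-adjoint with $0\preceq R\preceq I$, and $\norm{Rv}^2+\mathcal S_\ell(Rv)\le\norm v^2$. By \eqref{eq:interp}, it is admissible.

For accuracy, let $v=\Pi\psi$ and $z=Rv-v$. Then $\norm z^2+\mathcal S_\ell(z)=-\mathcal S_\ell(v,z)$, and so $\norm z^2+\mathcal S_\ell(z)\le\mathcal S_\ell(v)$. Use the $L^2$ projections of $\nabla^j\psi$ onto $W_h^{d^j}$ as competitors in \eqref{eq:tgv}. Since $\ell$ is bounded for $\tau\le T$, this gives
\[
\mathcal S_\ell(v)\le C(\ell^2h^{2r}+\ell^{2\nu})\norm\psi_{H^{2p+r+1}}^2.
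\]
By \eqref{eq:interp}, $\norm z_{H^1}\le C(h^r+\ell^{2p})\norm\psi_{H^{2p+r+1}}$, which proves \eqref{eq:accurate}. \qed
\end{proof}

\subsection{Error estimate for smooth solutions}

Fix an accurate filter. We run Algorithm~\ref{alg:step} with $m=p$ and $u_h^0=\Pi u_0$, and we extrapolate the collocation polynomial of the preceding step:
\begin{equation}\label{eq:extrap}
\widehat Y=Eu_h^n+\sfP Q^{n-1},\qquad\widehat w=R\widehat Y,\qquad\sfP_{ij}\coloneqq\int_1^{1+c_i}l_j.
\end{equation}
At the first step we use a starting value $\widehat Y^0$ and $\widehat w=R\widehat Y^0$. Let $\gamma\coloneqq\norm\sfP>0$. The $j$th Legendre polynomial is bounded by $6^j$ on $[-1,3]$, so $\gamma\le p\,6^{p-1}$.

We assume that $u$ is smooth on $[0,T]\times\overline\Omega$ and use the following conditions on $a$.
\begin{description}
\item[(A1)] The derivative $\partial_ya$ exists, and it is bounded and Lipschitz in $(\x,y,\q)$, uniformly for $t\in[0,T]$, $y\in\R$, and $\q$ in bounded sets.
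\item[(A2)] There is a constant $\Lambda_0$ such that, for all arguments, the flux difference $\Phi=a(t,\x,y,\q)\q-a(t,\x,y,\bar\q)\bar\q$ satisfies
\[
\abs\Phi^2+a(t,\x,y,\q)^2\abs{\q-\bar\q}^2\le\Lambda_0\,\Phi\cdot(\q-\bar\q).
\]
\end{description}
Condition (A2) is a form of parabolicity, and it implies $a\le\Lambda_0/2$ by Young's inequality. It holds for every flux that is uniformly Lipschitz and strongly monotone in $\q$. It also holds for the truncated power laws $a=b(t,\x,y)\min\{\abs\q,q_0\}^\mu$ with $\mu\ge1$ and bounded $b\ge0$. Indeed, this flux is the Lipschitz gradient of a convex function, hence cocoercive, and $\Phi\cdot(\q-\bar\q)\ge\frac12a\abs{\q-\bar\q}^2$. Condition (A2) is needed only when $a$ depends on $\q$. The degenerate test coefficient $a=\sin^2u$ of \cite{WS} satisfies (A1).

For $w,\widehat w\in V_h$, define the flux error at time $t$ by
\begin{equation}\label{eq:theta}
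\Theta\coloneqq a(t,\cdot,\widehat w,\nabla\widehat w)\nabla w-a(t,\cdot,u,\nabla u)\nabla u.
\end{equation}
We write $\Theta^n$ for the stage vector of these errors at the times $t^n+c_i\tau$.

\begin{theorem}[Unconditional error estimate]\label{thm:error}
Assume \textup{(A1)} and $\lVert\widehat Y^0_i-u(c_i\tau)\rVert\le C\varepsilon$. Suppose that one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $a$ does not depend on $\q$, and $6(1+\gamma)^2\kappa^k<1$;
\item[\textup{(ii)}] \textup{(A2)} holds, $k\ge2$, and $s\ge9(1+\gamma)^2\Lambda_0$.
\end{enumerate}
Then, for all $h$ and $\tau$,
\begin{equation}\label{eq:error}
\max_{0\le n\le n_T}\norm{u_h^n-u(t^n)}+\Bigl(\tau\sum_{n<n_T}\norm{\Theta^n}^2\Bigr)^{1/2}\le C(\tau^p+h^r).
\end{equation}
\end{theorem}

In case (i), the stability condition $a\le s$ is enough, and $\mathcal O(p)$ sweeps suffice. In case (ii), two sweeps suffice. The projected Taylor polynomial of $u$ of degree $p-1$ at $t=0$, which can be computed from \eqref{eq:model}, provides a starting value. The proof rests on two lemmas. The first replaces uniform ellipticity, and uses an integration by parts familiar from relative entropy estimates.

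\begin{lemma}[Flux inequality]\label{lem:flux}
Under \textup{(A1)}, the flux error \eqref{eq:theta} satisfies
\begin{equation}\label{eq:flux}
\norm\Theta^2\le\Lambda\,(\Theta,\nabla(w-u))+\Gamma\norm{\nabla(w-\widehat w)}^2+C\norm{\widehat w-u}^2.
\end{equation}
If $a$ does not depend on $\q$, one may take $\Lambda=2s$ and any $\Gamma>0$, with $C$ depending on $\Gamma$. Under \textup{(A2)}, one may take $\Lambda=4\Lambda_0$ and $\Gamma=7\Lambda_0^2$.
\end{lemma}

\begin{proof}
Put $\widehat e=\widehat w-u$, $D=\nabla(w-\widehat w)$, $\widehat a=a(t,\cdot,\widehat w,\nabla\widehat w)$, and
\[
\beta\coloneqq\bigl[a(t,\cdot,\widehat w,\nabla u)-a(t,\cdot,u,\nabla u)\bigr]\nabla u.
\]
By (A1), $\norm\beta\le C\norm{\widehat e}$. The field
\[
\mathcal B(\x,z)\coloneqq\nabla u(\x)\int_0^z(z-\zeta)\,\partial_ya\bigl(t,\x,u(\x)+\zeta,\nabla u(\x)\bigr)\,\d\zeta
\]
is Lipschitz in $\x$ with constant $Cz^2$, and $\partial_z\mathcal B(\x,\widehat e)=\beta$. Hence $\Div[\mathcal B(\x,\widehat e(\x))]$ differs from $\beta\cdot\nabla\widehat e$ by at most $C\widehat e^{\,2}$. Its integral is zero, because $\mathcal B(\x,\widehat e)$ vanishes on $\partial\Omega$ or is periodic. Therefore
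\begin{equation}\label{eq:beta}
\abs{(\beta,\nabla\widehat e)}\le C\norm{\widehat e}^2.
\end{equation}

If $a$ does not depend on $\q$, then $\Theta=\widehat a\nabla(w-u)+\beta$. Since $0\le\widehat a\le s$ and $\nabla(w-u)=\nabla\widehat e+D$,
\[
\norm\Theta^2\le2s\bigl[(\Theta,\nabla(w-u))-(\beta,\nabla\widehat e)-(\beta,D)\bigr]+2\norm\beta^2.
\]
Now \eqref{eq:beta} and Young's inequality give \eqref{eq:flux}.

Under (A2), write $\Theta=\Phi+\widehat aD+\beta$, where $\Phi$ is the flux difference for $y=\widehat w$, $\q=\nabla\widehat w$, and $\bar\q=\nabla u$. Then
\[
\norm\Phi^2+\norm{\widehat a\nabla\widehat e}^2\le\Lambda_0\bigl[(\Theta,\nabla(w-u))-(\Theta,D)-(D,\widehat a\nabla\widehat e)-(\beta,\nabla\widehat e)\bigr],
\]
and hence
\[
\norm\Phi^2\le\Lambda_0(\Theta,\nabla(w-u))+\Lambda_0\norm\Theta\norm D+\tfrac14\Lambda_0^2\norm D^2+C\norm{\widehat e}^2.
\]
Insert this into $\norm\Theta^2\le2\norm\Phi^2+\Lambda_0^2\norm D^2+C\norm{\widehat e}^2$, and use $2\Lambda_0\norm\Theta\norm D\le\frac12\norm\Theta^2+2\Lambda_0^2\norm D^2$. \qed
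\end{proof}

\begin{lemma}[Iteration defect]\label{lem:defect}
In Algorithm~\ref{alg:step}, let $\delta\coloneqq Y^{(k+1)}-Y^{(k)}$ and $\Delta_n\coloneqq\lVert Y^{(k+1)}-\widehat Y\rVert$. Then
\[
\norm\delta\le3\kappa^k\Delta_n,\qquad\lVert Y^{(k)}-\widehat Y\rVert\le2\Delta_n.
\]
\end{lemma}

\begin{proof}
In the notation of the proof of Theorem~\ref{thm:stability}, $\delta=-\sfA K^{1/2}(-H)^{k-1}(z_1-z_0)$. By line~4, $\norm{z_1-z_0}\le\lVert\res(\widehat Y)\rVert$. Moreover,
\[
\res(\widehat Y)=(I+\sfA K)(Y^{(k+1)}-\widehat Y)-\sfA K\delta.
\]
Thus $\norm\delta\le\kappa^k\bigl((1+\kappa)\Delta_n+\kappa\norm\delta\bigr)$, that is, $\norm\delta\le(\theta_k/\kappa)\Delta_n$. For $k\ge2$ we have $\theta_k/\kappa\le\min\{1,3\kappa^k\}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:error}]
Let $U$ and $\dot U$ be the stage vectors of $u$ and $u_t$ at the times $t^n+c_i\tau$, and put
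\[
e^n\coloneqq u_h^n-\Pi u(t^n),\qquad g^n\coloneqq Q^n-\tau\Pi\dot U,\qquad\xi\coloneqq Ee^n+\sfA g^n.
\]
Interpolation of $u_t$ at $p$ nodes has error $\mathcal O(\tau^p)$ on the current and the following step. Consequently, with remainders measured in $L^2$,
\begin{align}
e^{n+1}&=e^n+E^*g^n+\mathcal O(\tau^{p+1}),\label{eq:e1}\\
Y^{(k+1)}-\Pi U&=\xi+\mathcal O(\tau^{p+1}),\label{eq:e2}\\
\widehat Y-\Pi U&=Ee^n+\widehat g^{\,n},\label{eq:e3}
\end{align}
where $\widehat g^{\,n}=\sfP g^{n-1}+\mathcal O(\tau^{p+1})$ for $n\ge1$, and $\lVert\widehat g^{\,0}\rVert\le C\varepsilon$. Testing \eqref{eq:model} with $RZ$ gives
\begin{equation}\label{eq:g}
\ip{g^n}Z=-\tau\ip{\Theta^n}{\nabla RZ}+\tau\ip{R\Pi\dot U-\dot U}Z\qquad\forall Z\in V_h^m.
\end{equation}
The components of $\dot U$ belong to $V$, so the last term is at most $C\tau\varepsilon\norm Z$ by \eqref{eq:accurate}. Define
\[
X_n\coloneqq\sqrt{\tau/s}\,\norm{\Theta^n},\qquad X_{-1}\coloneqq\lVert\widehat g^{\,0}\rVert/\gamma,\qquad M_n\coloneqq X_n+\gamma X_{n-1}.
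\]
By \eqref{eq:g} and \eqref{eq:inverse}, $\norm{g^n}\le X_n+C\tau\varepsilon$. Together with \eqref{eq:e2}, \eqref{eq:e3}, and \eqref{eq:accurate}, this yields
\begin{equation}\label{eq:bounds}
\Delta_n\le M_n+C\tau\varepsilon,\qquad\max\{\norm\xi,\norm{\widehat w-U}\}\le\norm{e^n}+M_n+C\varepsilon.
\end{equation}

We now take $Z=\xi$ in \eqref{eq:g}. By \eqref{eq:e2},
\[
R\xi=(w-U)+R\delta+(U-R\Pi U)+R\,\mathcal O(\tau^{p+1}).
\]
Hence \eqref{eq:inverse}, \eqref{eq:accurate}, and Lemma~\ref{lem:defect} give
\[
\ip{g^n}\xi\le-\tau\ip{\Theta^n}{\nabla(w-U)}+X_n\bigl(3\kappa^k\Delta_n+C\sqrt\tau\,\varepsilon\bigr)+C\tau\varepsilon\norm\xi.
\]
Since $w-\widehat w=R(Y^{(k)}-\widehat Y)$, we have $\tau s\norm{\nabla(w-\widehat w)}^2\le4\Delta_n^2$. Lemma~\ref{lem:flux} then shows that
\[
-\tau\ip{\Theta^n}{\nabla(w-U)}\le-\frac s\Lambda X_n^2+\frac{4\Gamma}{\Lambda s}\Delta_n^2+C\tau\norm{\widehat w-U}^2.
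\]
By \eqref{eq:gauss}, $\frac12\norm{e^n+E^*g^n}^2=\frac12\norm{e^n}^2+\ip{g^n}\xi$. Combining these estimates with \eqref{eq:e1} and \eqref{eq:bounds}, we obtain
\begin{equation}\label{eq:step}
\begin{aligned}
\frac12\norm{e^{n+1}}^2+\frac s\Lambda X_n^2\le{}&\frac12\norm{e^n}^2+\omega M_n^2+C\sqrt\tau\,\varepsilon M_n\\
&+C\tau\bigl(\norm{e^n}+M_n+\varepsilon\bigr)^2,
\end{aligned}
\end{equation}
where $\omega\coloneqq3\kappa^k+4\Gamma/(\Lambda s)$.

In both cases of the theorem, $(1+\gamma)^2\omega<s/\Lambda$. In case (i), $s/\Lambda=\frac12$ and $\Gamma$ can be taken small. In case (ii), $\omega\le3\kappa^2+\frac79<2$, while $s/\Lambda\ge\frac94(1+\gamma)^2$. Choose $\omega'>\omega$ with $(1+\gamma)^2\omega'<s/\Lambda$. There is a $\tau_0>0$, independent of $h$, such that for $\tau\le\tau_0$ the right side of \eqref{eq:step} is at most
\[
\frac12\norm{e^n}^2+\omega'M_n^2+C\tau\bigl(\norm{e^n}^2+\varepsilon^2\bigr).
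\]
We have $M_n^2\le(1+\gamma)(X_n^2+\gamma X_{n-1}^2)$, $X_{-1}\le C\varepsilon$, and $e^0=0$. After summation over $n$, the terms $\omega'M_n^2$ are therefore absorbed on the left, up to $C\varepsilon^2$. The discrete Gronwall inequality gives $\max_n\norm{e^n}^2+\sum_nX_n^2\le C\varepsilon^2$, and \eqref{eq:error} follows.

For $\tau>\tau_0$, the left side of \eqref{eq:error} is bounded by Theorem~\ref{thm:stability} and $a\le s$. It is then at most $C\tau^p/\tau_0^p$. \qed
\end{proof}

\subsection{Convergence to weak solutions}

Let $a=a(u)$ be continuous with $0\le a\le s$, and put $\phi(y)\coloneqq\int_0^ya$. The coefficient may vanish on intervals. A \emph{weak solution} is a bounded function $u:[0,T]\to L^2(\Omega)$ with $\phi(u)\in L^2(0,T;V)$ and
\begin{equation}\label{eq:weak}
(u(t)-u_0,\psi)=-\int_0^t(\nabla\phi(u),\nabla\psi)\,\d t'\qquad\forall t\in[0,T],\ \psi\in V.
\end{equation}
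There is at most one. To see this, test the difference of two such equations with $\phi(u_1(t))-\phi(u_2(t))$ and integrate in $t$. This shows that $\int_0^T(u_1-u_2,\phi(u_1)-\phi(u_2))\le0$. Hence $\phi(u_1)=\phi(u_2)$, and $u_1=u_2$ by \eqref{eq:weak}.

Use the scheme \eqref{eq:extrap} with an accurate filter and $\widehat Y^0=Eu_h^0$, that is, $Q^{-1}=0$. Let $\bar u_h(t)=u_h^n$ for $t^n\le t<t^{n+1}$. Divide each step into intervals of lengths $b_i\tau$, and regard $w$ and $\widehat w$ as functions on $\Omega_T\coloneqq(0,T)\times\Omega$ that equal $w_i$ and $\widehat w_i$ on the $i$th interval. The following proof uses the monotonicity and compactness method for degenerate equations; compare \cite{DrE}.

\begin{theorem}[Convergence for rough data]\label{thm:weak}
Let $u_0\in L^2(\Omega)$, $p\ge1$, and $k\ge2$. The weak solution $u$ exists. As $(h,\tau)\to0$ in any manner, $\bar u_h(t)\rightharpoonup u(t)$ in $L^2(\Omega)$ for every $t$, and
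\[
\phi(\widehat w)\to\phi(u),\qquad a(\widehat w)\nabla w\rightharpoonup\nabla\phi(u)\qquad\text{in }L^2(\Omega_T).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:stability}, $\bar u_h$ is bounded in $L^\infty(0,T;L^2)$ and $F\coloneqq a(\widehat w)\nabla w$ is bounded in $L^2(\Omega_T)$. Since $K^2\preceq K$, we also have $\sum_n\norm{Q^n}^2\le\sum_n\tau\mathcal D^n\le C$. As $\Delta_n\le\norm{Q^n}+\gamma\norm{Q^{n-1}}$, Lemma~\ref{lem:defect} and \eqref{eq:inverse} give
\begin{equation}\label{eq:rough}
\begin{gathered}
\norm{w-\widehat w}_{L^2(\Omega_T)}+\norm{\widehat w-R\bar u_h}_{L^2(\Omega_T)}\le C\sqrt\tau,\\
\norm{\nabla(w-\widehat w)}_{L^2(\Omega_T)}\le C.
\end{gathered}
\end{equation}
In particular, $\nabla(w-\widehat w)\rightharpoonup0$ in $L^2(\Omega_T)$. The identity
\begin{equation}\label{eq:F}
F=\nabla\phi(\widehat w)+a(\widehat w)\nabla(w-\widehat w)
\end{equation}
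shows that $\phi(\widehat w)$ is bounded in $L^2(0,T;V)$.

Pass to a subsequence with $F\rightharpoonup\bar F$. For $\psi\in C_c^\infty(\Omega)$, the scheme gives
\[
(u_h^n-u_h^0,\psi)=-\int_0^{t^n}(F,\nabla R\Pi\psi)\,\d t,
\]
and $R\Pi\psi\to\psi$ in $H^1$ by \eqref{eq:accurate}. Thus $\bar u_h(t)$ and $R\bar u_h(t)$ converge weakly in $L^2(\Omega)$, for every $t$, to a common limit $u(t)$. This limit satisfies \eqref{eq:weak} with $\bar F$ in place of $\nabla\phi(u)$.

The embedding of $L^2(\Omega)$ in $V'$ is compact. By dominated convergence and \eqref{eq:rough}, $\widehat w\to u$ strongly in $L^2(0,T;V')$ and weakly in $L^2(\Omega_T)$. Consequently,
\[
\frac1s\int_{\Omega_T}\abs{\phi(\widehat w)-\phi(u)}^2\le\int_{\Omega_T}\phi(\widehat w)(\widehat w-u)-\int_{\Omega_T}\phi(u)(\widehat w-u)\to0.
\]
It follows that $\phi(u)\in L^2(0,T;V)$ and $\nabla\phi(\widehat w)\rightharpoonup\nabla\phi(u)$.

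For real numbers, $\phi(y_j)\to\phi(y)$ implies $a(y_j)\to a(y)$. Indeed, if $y_*\in[-\infty,\infty]$ is a limit point of $(y_j)$ other than $y$, then $a$ vanishes between $y$ and $y_*$. Along a further subsequence we therefore have $a(\widehat w)\to a(u)$ boundedly almost everywhere. The last term in \eqref{eq:F} then tends weakly to zero, so $\bar F=\nabla\phi(u)$. Uniqueness of the weak solution gives convergence of the whole sequence. \qed
\end{proof}

\section{Relation to linearly implicit collocation and incomplete iteration}\label{sec:relation}

Freezing a coefficient at predicted Gauss stages is a known way to obtain linearly implicit schemes of high order with a quadratic energy law. See Akrivis, Li, and Li \cite{ALL}, and Sato, Miyatake, and Butcher \cite{SMB}. In those schemes the energy law comes from solving the coupled stage system exactly, and the system changes at every step. Maier, Marheineke, and Frommer \cite{MMF} design iterations for Gauss methods that conserve the energy of Poisson systems at each iterate. In Algorithm~\ref{alg:step} the stage system is never solved. The two-sided filter of \cite{WS} makes the Picard iteration contractive in the dissipation seminorm, and Theorem~\ref{thm:stability} holds from the second sweep on.

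A fixed number of iterations started from an extrapolated guess was used for quasilinear parabolic problems by Douglas, Dupont, and Ewing \cite{DDE}. Keeling \cite{Ke} obtained RK-based Galerkin schemes of arbitrary order without order reduction for semilinear problems. These analyses assume uniform ellipticity. Lemma~\ref{lem:flux} takes the place of that assumption here, and the test in line~4 lets the extrapolated guess be used without losing one-step norm decay.

Relaxation methods \cite{Ket} enforce an energy law at any order by rescaling a computed update. No rescaling occurs in Algorithm~\ref{alg:step}. For $\widehat Y=Eu_h^n$, the update operator is a polynomial in the frozen operators $\tau R\mathcal A_iR$, and this polynomial is a contraction. There is no conflict with Theorem~\ref{thm:barrier}. The early sweeps act as stages of weight zero, but they share their operators with the stages of positive weight.

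\section{Concluding remarks}

Filtering an explicit RK formula gives unconditional $L^2$ stability only up to order four. Freezing the coefficient at the Gauss nodes removes this barrier, under a splitting condition that is the same for every order and can always be met in advance. With an extrapolated predictor and an accurate filter, the methods converge at full temporal order for smooth solutions of degenerate problems, including Dirichlet problems, without any coupling of $\tau$ and $h$. For $a=a(u)$ they also converge to weak solutions.

The convergence theory is narrower than the stability theory. It assumes a bounded coefficient and CG elements, and it does not cover the one-step predictors of Section~\ref{sec:stability}. The spatial rate $h^r$ in \eqref{eq:error} is the natural one for the flux, but it is one order below the best $L^2$ approximation of the solution. For gradient-dependent coefficients, our sufficient value of $s$ in Theorem~\ref{thm:error} grows with $p$, and we do not know whether this is necessary. We have not tested the methods numerically or optimized the number of solves.

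\end{document}
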